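# The critical line of the contact process in periodic and weakly disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the phase transition of the one-dimensional contact process when its recovery and infection rates vary from site to site within a relative distance $\epsilon$ of the homogeneous critical point. It has been proposed, on heuristic and numerical grounds, that the transition occurs where the geometric mean of the recovery rates takes the homogeneous critical value. We prove this rule and extend it to variable infection rates. Its error is at most $\epsilon^2\ln^C(1/\epsilon)$ in every periodic chain and at most $\epsilon^{1+c}$ for independent random rates. No assumption about analyticity or critical exponents is made.

---

The contact process (CP) [1] is the standard lattice model of a transition between an active and an absorbing state. Spatial heterogeneity can change both its critical exponents and the position of the transition. The exponents have received most attention. Quenched disorder is relevant by the Harris criterion [2], and strong disorder leads to an infinite-randomness fixed point [3]. Evidence has been given both for [4,5] and against [6,7] the same behaviour at weak disorder.

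For the position of the transition, Neugebauer, Fallert and Taraskin [6] proposed the rule

$$E[\ln(\mu_i/\mu_c)]\simeq0, \tag{1}$$

where $\mu_i$ are the recovery rates and $\mu_c$ is their homogeneous critical value. It resembles Pfeuty's exact criterion for the transverse-field Ising chain [8]. Their derivation assumes that the critical surface is the zero set of an analytic function symmetric in all the rates. The rule was later supported by series expansions [9] and by an approximate analysis of the Liouville operator [10].

To our knowledge, Eq. (1) has not been proved even to first order. The rigorous criteria for survival and extinction [11–13] do not approach $\mu_c$ as the heterogeneity vanishes. Monotonicity confines the transition only to a window as wide as the heterogeneity itself, which leaves room for a corner in the critical line.

In this paper we prove Eq. (1), with an error that for periodic chains is of second order up to logarithms. The main step shows that the response of a critical crossing probability to a local change of rate depends smoothly on the position of the change. To obtain it, we shift the contents of many nested space-time rectangles by one site and show that a positive fraction of these shifts have no effect.

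Several ingredients have precedents. Nested shifts occur in Mermin–Wagner arguments [14]. For planar percolation, insensitivity to a cut and ratio limits for pivotal probabilities were proved in Refs. [15,16]. Critical points are compared through derivatives of connection probabilities in Ref. [17].

We consider the CP on $\mathbb Z$ in which site $i$ recovers at rate $\mu_i$ and infection crosses the bond $\{i,i+1\}$ at rate $\lambda_i/2$ in each direction. The process *survives* if an infection started at one site lasts forever with positive probability, and *dies out* otherwise. The homogeneous critical point is $\lambda=1$, $\mu=\mu_c\simeq0.3032$. We assume

$$|\ln(\mu_i/\mu_c)|\le\epsilon,\qquad|\ln\lambda_i|\le\epsilon,$$

and put

$$M=E[\ln(\mu_i/\mu_c)]-E[\ln\lambda_i].$$

For a periodic chain, $E$ is the average over one period.

**Theorem 1.** *There is an absolute constant $C$ such that, for every period $p$ and all $\epsilon<\epsilon_0(p)$, the CP on a $p$-periodic chain survives if $M\le-\epsilon^2\ln^C(1/\epsilon)$ and dies out if $M\ge\epsilon^2\ln^C(1/\epsilon)$.*

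**Theorem 2.** *There are absolute constants $c,\epsilon_0>0$ with the following property. Let the pairs $(\mu_i,\lambda_i)$ be independent and identically distributed, and let $\epsilon<\epsilon_0$. In almost every environment, the CP survives if $M\le-\epsilon^{1+c}$ and dies out if $M\ge\epsilon^{1+c}$.*

Consider, for example, a periodic binary chain with $\lambda_i=1$ and a fraction $q\in(0,1)$ of $B$ sites. With $\Delta=|\mu_A-\mu_c|$, its critical line satisfies

$$\mu_A^{1-q}\mu_B^{q}=\mu_c\left[1+O\!\left(\Delta^2\ln^C(1/\Delta)\right)\right]. \tag{2}$$

For a random binary chain the error is $O(\Delta^{1+c})$. All these lines are therefore differentiable at the homogeneous point, with slope $-(1-q)/q$.

The proofs use the graphical construction. Each site carries three independent Poisson processes of *marks*: recoveries, arrows to the right and arrows to the left. A *path* moves forward in time, may follow arrows, and may not pass a recovery. Two paths that exchange their left-right order must meet.

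For a homogeneous process, $H(u,t)$ is the probability that the box $[0,u]\times[0,t]$ contains a path from left to right, and $V(u,t)$ is the probability that it contains a path from bottom to top. Widths are rounded to integers. The positive constants $c,C$ are absolute and may change from line to line. We need four standard facts.

(a) Events that increase with arrows and decrease with recoveries satisfy the FKG inequality, and disjoint paths satisfy the BK inequality [18]. FKG gives the square-root trick: if a union of $j$ increasing events has probability at least $1-\eta$, one of them has probability at least $1-\eta^{1/j}$.

(b) For a crossing event $F$, let $\phi_\tau(x,t)$ be the probability that adding a mark of type $\tau$ at $(x,t)$ changes whether $F$ occurs. Call an increase of an arrow rate, or a decrease of a recovery rate, a *gain*. If the rates vary with a parameter $s$, with gain $d_\tau(x,t)$ per unit $s$, Russo's formula reads

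$$\frac{dP(F)}{ds}=\sum_{\tau,x}\int d_\tau(x,t)\,\phi_\tau(x,t)\,dt. \tag{3}$$

(c) Let $r_t$ be the rightmost infected site of a homogeneous process started from $(-\infty,0]$. Then $r_{2t}$ is stochastically dominated by the sum of two independent copies of $r_t$. At the critical point $Er_t\ge0$. Raising each arrow rate by $\delta$ raises $Er_t$ by at least $\delta t$ [19].

(d) Fix $L,T$ and let $\Lambda_i=[iL,(i+1)L]$. In any environment, call block $i$ *$\kappa$-active* if each of three events has probability at least $1-\kappa$: a vertical crossing of $\Lambda_i\times[0,3T]$, and a rightward and a leftward crossing of $(\Lambda_i\cup\Lambda_{i+1})\times[0,T]$.

Vertical crossings of $\Lambda_i\times[2nT,(2n+3)T]$ and $\Lambda_{i\pm1}\times[(2n+2)T,(2n+5)T]$ are *linked* by a horizontal crossing during their common time interval. Links form an oriented percolation with finite-range dependence. For small $\kappa$, the contour bound [20] gives two conclusions:

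- If all blocks are active, the CP survives.
- A run of $j\ge C$ active blocks is crossed vertically for a time $NT$, $N\ge1$, with probability at least $1-N\kappa^{cj}$.

Crossing probabilities are continuous in $\mu$, so at the critical point

$$\min\{V(L,3T),H(2L,T)\}\le1-\kappa\quad\text{for all }L,T. \tag{4}$$

We first collect estimates for the homogeneous process. Those in Lemma 1 are due to Duminil-Copin, Tassion and Teixeira [21], who prove them for oriented percolation and state that they extend to the CP. We adapt their argument so that nothing here rests on that statement.

**Lemma 1.** *Fix a small $\eta>0$. At the critical point, let $w_t$ be the least integer with $H(w_t,t)\le1-\eta$. There is $a\in(0,1)$ such that, for large $t$,*

$$V(3w_t,t)\le1-\eta,\qquad V(Cw_t,t)\ge\tfrac14,$$

$$w_{2t}\le Cw_t,\qquad Er_t\le Cw_t,\qquad w_t\le Ct^{1-a}.$$

*Proof.* The width $w=w_t$ is nondecreasing and tends to infinity, and $H(w-1,t)>1-\eta$. Suppose that also $V(3w,t)>1-\eta$. Call an event *likely* if its probability tends to one as $\eta\to0$, uniformly in large $t$.

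We first find $\ell$ such that the crossings in $H(w-1,\ell)$ and $V(3w,3\cdot2^{20}\ell)$ are likely. Put $\theta=t/(9\cdot2^{20})$. By the square-root trick and time translation, for some $j$ it is likely that a rightward crossing of $[0,w-1]$ starts in $[0,\theta]$ and ends in $[j\theta,(j+1)\theta]$. If $j\le2$, take $\ell=3\theta$.

If $j\ge3$, take copies of this crossing, alternately rightward and leftward, with the $n$th delayed by $n(j-1)\theta$. Each copy starts on the side where the preceding one ends, and does so before it ends. Copies $n-1$ and $n$ therefore meet at a time in $n(j-1)\theta+[0,2\theta]$. These times increase with $n$, so boundedly many copies give a vertical crossing lasting any fixed multiple of $t$. Take $\ell=t$.

Next, let $v\ge w-1$ and suppose that the crossings in $H(v,\ell)$ and $V(3w,2\ell)$ are likely. We claim that the crossing in $H(1.1v,2\ell)$ is likely. The vertical crossing either crosses horizontally one of boundedly many boxes of width $1.1v$, or stays in one of boundedly many boxes of width $1.2v$. By the square-root trick we may thus assume that a vertical crossing of $D=[-0.6v,0.6v]\times[0,2\ell]$ is likely.

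Condition on the topmost rightward crossing $\Gamma$ of $[0,v]\times[\ell,2\ell]$. The marks below $\Gamma$ and its mirror image in $x=0$ are unconditioned, and every vertical crossing of $D$ meets one of these two curves. By symmetry and the square-root trick, it is likely that a path from the bottom of $D$ meets $\Gamma$ within $D$, and so continues to $x=v$. Such a path either visits $x=-0.4v$ or meets every rightward crossing of $[-0.4v,0.6v]\times[0,\ell]$. The latter crossing is likely. In both cases a width $1.4v$ is crossed, which proves the claim.

Twenty applications of the claim contradict Eq. (4) with $L=3w$ and $T=2^{20}\ell$, once $\eta$ is small. This proves the first inequality.

By independence, $H(jw,t)\le(1-\eta)^j$. Splitting the time interval gives $H(2jw,2t)\le2(1-\eta)^j$, and hence $w_{2t}\le Cw_t$. It also follows that $r_t^+/w$ has a geometric tail, so by (c)

$$Er_t^-\le Er_t^+\le Cw.$$

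With probability at least $1/2$, therefore, a path leads from $(-\infty,0]$ to $[-Cw,\infty)$ in time $t$. Unless it crosses a much wider box horizontally, it stays in a fixed interval of width $C'w$. This gives the second inequality.

Finally, $r_t<-w$ if neither $[0,w]$ nor $[-2w,-w]$ is crossed rightward and $[-2w,w]$ is not crossed vertically. By FKG this has probability at least $\eta^3$. Hence $Er_t^+\ge\eta^3w$, and the tail bound gives $P(r_t\ge cw)\ge c$. For independent copies $r,r'$ of $r_t$,

$$(r+r')^+\le r^++r'^+-\min(r^+,r'^-).$$

Thus $Er_{2t}^+\le(2-c)Er_t^+$. Iterating, and using $w_t\le CEr_t^+$, gives $w_t\le Ct^{1-a}$. ∎

**Lemma 2.** *Let $\mu=\mu_c$. For small $\delta$ there are $L,T$ with $\delta^{-2}\le L\le T\le\delta^{-C}$ such that, as $\delta\to0$,*

$$H(3L,T/2),\ V(L/2,4T)\to1\quad\text{for }\lambda=1+\delta,$$

$$H(L/2,2T),\ V(4L,T/2)\to0\quad\text{for }\lambda=1-\delta.$$

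*Proof.* Take $t=\delta^{-5/a}$, $L=\delta t/100$ and $T=t/\delta^3$. Then $L/w_{4T}\to\infty$. The limits of $V(L/2,4T)$ and $H(L/2,2T)$ follow from Lemma 1, monotonicity and the independence of disjoint boxes.

For $\lambda=1+\delta$, fact (c) gives $Er_t\ge\delta t/2$. Domination by a Poisson variable gives $E(r_t^+)^2\le2t^2$. Hence $H(3L,t)\ge P(r_t\ge\delta t/4)\ge\delta^2/32$. There are of order $\delta^{-3}$ independent attempts in time $T/2$, so $H(3L,T/2)\to1$.

For $\lambda=1-\delta$, we have $Er_t\le Cw_t-\delta t/2\le-\delta t/4$. If $V(4L,t)\ge1/2$, examining disjoint boxes to the left of the origin would give $Er_t\ge-10L$, a contradiction. So $V(4L,t)<1/2$, and stacking boxes in time gives $V(4L,T/2)\to0$. ∎

We now come to the main step. For a space-time rectangle $R_j$, let $\Theta_j$ move all marks in $R_j$ one site to the right, with the last column moved to the first. For a configuration $\omega$ and $\sigma\in\{0,1\}^k$, write

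$$\omega^\sigma=\Theta_k^{\sigma_k}\cdots\Theta_1^{\sigma_1}\omega,\qquad|\sigma|=\textstyle\sum_j\sigma_j.$$

**Lemma 3.** *For large $k$ there are rectangles $R_1\subset\dots\subset R_k\subset Q$ around the origin, with sides at most $k^C$, and events $G_1,\dots,G_k$ determined by the marks in $Q$, such that:*

1. *At the critical point the $G_j$ are independent, and each has probability at least $c$.*
2. *Let $F$ be a crossing event of a box containing $Q$ in its interior. If $\omega\in G_j$, then $1_F(\omega^\sigma)$ does not depend on $\sigma_j$.*
3. *A mark added at the origin does not affect the $G_j$, and is carried to $(|\sigma|,0)$.*

*Proof.* Let $m=k^B$, with a large constant $B$ to be fixed below. Put

$$u=w_{8km}+k,\qquad x_j=10ju,\qquad t_j=4jm,$$

$$Q_j=[-x_j-3u,x_j+3u]\times[-t_j,t_j],\qquad Q=Q_k.$$

The $j$th *frame* is the part of $Q_j$ within $6u$ of its vertical sides or within $3m$ of its horizontal sides. The frames are disjoint and avoid the origin. Call the top and bottom layers of thickness $3m$ the *windows*. Take $R_j=[-x_j,x_j]\times[s_j^-,s_j^+]$, where the *cut times* $s_j^\pm$ will be chosen in the middle thirds of the windows.

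We treat the vertical sides first. Around each line $x=\pm x_j$ place a strip of three adjacent boxes of width $w_{2t_j}$ and time range $[-t_j,t_j]$, with the middle box centred on the line. Let $\mathcal A_j$ be the event that neither strip is crossed vertically and none of the four outer boxes is crossed horizontally. By Lemma 1 and FKG, $P(\mathcal A_j)\ge\eta^{10}$.

On $\mathcal A_j$, a path with both ends outside $Q_j$ cannot touch a middle box, since it would have to cross an outer box or traverse the strip. During $[-t_j,t_j]$, such a path either stays between the middle boxes throughout or never enters $[-x_j,x_j]$.

For the horizontal sides, let $K=[-x_j+1,x_j-1]$. A *broken path* crosses a window within $K$ and makes one extra jump of $\pm1$ at the cut time. Let $\mathcal B_j$ be the event that, in both windows, the ends of every broken path are also joined by an ordinary path in $K$. We show that the cut times can be chosen so that $P(\mathcal B_j)\to1$ as $k\to\infty$, uniformly in $j$.

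Translate a window to $[0,3m]$ and consider only paths in $K$. Let $U^x$ be the set reached at time $m$ from $(x,0)$. Let $W^y$ be the set of sites at time $2m$ from which $(y,3m)$ is reached.

By planarity, $U^x$ consists of all points of $\bigcup_zU^z$ between $\min U^x$ and $\max U^x$. If $U^x$ and $U^{x'}$ have different maxima, the paths to these maxima are disjoint, and likewise for minima. So the number $\mathcal N$ of distinct nonempty sets $U^x$ is at most twice the maximal number of disjoint vertical crossings of $K\times[0,m]$.

Each such crossing either stays in a box over $[iw_m,(i+3)w_m]$ or crosses a box over $[iw_m,(i+1)w_m]$ horizontally. By Lemma 1 and BK, the number of disjoint crossings of each kind in each box has mean at most $1/\eta$. Therefore

$$E\mathcal N\le C(1+|K|/w_m)\le k^C.$$

The last step uses $w_{2t}\le Cw_t$, and the exponent does not depend on $B$. The same bound holds for the sets $W^y$, which are independent of the $U^x$.

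Fix one pair $U,W$, and consider the event that $U\times\{m\}$ is connected to $W\times\{2m\}$. If a jump at time $s$ creates this connection where there was none, then so does an added arrow at time $s$. By Eq. (3), the integral of this probability over $s\in[m,2m]$ is at most the derivative of the connection probability with respect to the common arrow rate.

That derivative equals twice the covariance of the event with the number of arrows in $K\times[m,2m]$. By Cauchy–Schwarz it is at most $\sqrt{|K|m}$, as in Ref. [2]. Summing over the pairs, the failure probability of the window, averaged over the cut time, is at most

$$(E\mathcal N)^2\sqrt{|K|/m}\le k^Cm^{-a/2}. \tag{5}$$

This tends to zero if $B$ is large. We choose cut times at which the failure probability does not exceed its average.

Now let $G_j$ be the event that both $\omega$ and $\Theta_j\omega$ lie in $\mathcal A_j\cap\mathcal B_j$. The map $\Theta_j$ preserves the critical law and the order on configurations. FKG thus gives $P(G_j)\ge\eta^{20}-o(1)$. The event $G_j$ depends only on the $j$th frame, which proves property 1.

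Let $\omega\in G_j$, and take a crossing that realises $F$ in $\Theta_j\omega$. If it avoids $[-x_j,x_j]$ during $[-t_j,t_j]$, it is also a path in $\omega$. Otherwise it stays between the middle boxes. Moving its portion between the cut times one site to the left gives a path in $\omega$ with two jumps, and $\mathcal B_j$ repairs both. The converse is proved in the same way, so $1_F(\omega)=1_F(\Theta_j\omega)$.

The inner maps $\Theta_i$, $i<j$, do not touch the $j$th frame. The outer maps translate all of $Q_j$ rigidly, by at most $k$ sites. The preceding argument therefore applies to the translated frame and proves property 2. Property 3 holds by construction. ∎

By Lemma 3 there is $c_0>0$ such that at least $n=\lceil c_0k\rceil$ of the events $G_j$ occur, except with probability $e^{-ck}$. Write

$$b_n(j)=2^{-n}\binom nj,\qquad(b_n*f)(x)=\sum_jb_n(j)f(x+j).$$

For an interval $X$ of space or $Y$ of time, let $X^+$ or $Y^+$ be its enlargement at both ends by the longer side of $Q$. The next statement says that only binomial averages of the rates matter.

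**Proposition.** *Let $P$ and $P'$ be the laws for two time-independent environments whose rates are within $O(\epsilon)$ of the critical ones. Let $g_\tau(x)$ be the gain from the first to the second. There is a constant $C_1\ge1$ such that, if $k$ is large and*

$$(b_n*g_\tau)(x)\ge\epsilon^2k^{C_1}\quad\text{for all }\tau\text{ and all }x\in X^+, \tag{6}$$

*then, with $\mathcal E=|X^+||Y|e^{-ck}$,*

$$P(X^+\times Y\text{ is crossed rightward})\le P'(X\times Y^+\text{ is crossed rightward})+\mathcal E,$$

$$P(X\times Y^+\text{ is crossed vertically})\le P'(X^+\times Y\text{ is crossed vertically})+\mathcal E.$$

*The first inequality also holds for leftward crossings.*

*Proof.* Choose $\beta=C\epsilon\ge\max|g_\tau|$, and let $X'$ be $X$ enlarged by $k$ sites at each end. Put $d_\tau=g_\tau$ on $X$, $d_\tau=\beta$ on $X'\setminus X$, and $d_\tau=0$ elsewhere. We interpolate linearly between two environments that differ by the gain $d_\tau$ at times in $Y$.

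- For horizontal crossings, the initial environment has the rates of $P$ at times in $Y$ and those of $P'$ at other times. The final one then agrees with $P'$ on $X\times Y^+$.
- For vertical crossings, the final environment has the rates of $P'$ at times in $Y$ and those of $P$ at other times. The initial one then agrees with $P$ on $X\times Y^+$.

Let $F$ be the corresponding crossing of $X^+\times Y^+$. In each case, the event on the left of the claimed inequality implies $F$, and $F$ implies the event on the right. By Eq. (3), it suffices to prove

$$\sum_xd(x)\phi(x)=\sum_x\sum_jb_k(j)\,d(x+j)\,\phi(x+j)\ge-C\epsilon|X^+|e^{-ck} \tag{7}$$

for each mark type, each $t\in Y$ and each interpolating environment. We have dropped $\tau$ and $t$ from the notation.

Fix $x$ within $2k$ of $X$, since no other $x$ contributes, and centre the construction of Lemma 3 at $(x,t)$. Let $\tilde\phi$ denote $\phi$ computed with the rates inside $Q$ replaced by the critical ones. If $Q$ contains $N$ marks, the logarithm of the likelihood ratio is at most $C\epsilon(N+|Q|)$ in modulus. Under both laws, $N\le C|Q|$ except with probability $e^{-k}$. Hence

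$$|\phi-\tilde\phi|\le\zeta\tilde\phi+e^{-k},\qquad\zeta=C\epsilon|Q|.$$

For large $C_1$, Eq. (6) forces $\zeta$ to be small, and $\zeta\beta\le\epsilon^2k^{C_1}$. With $d'=d-\zeta\beta1_{X'}$, we obtain $d\phi\ge d'\tilde\phi-\beta e^{-k}$.

We claim that $b_n*d'\ge0$ everywhere. An averaging window that meets $X$ lies in $X'$, where $d'\ge g-\zeta\beta$, so Eq. (6) applies. On a window that misses $X$ we have $d'\ge0$. By convolution, $b_{n'}*d'\ge0$ for every $n'\ge n$.

Let $\sigma$ be uniform on $\{0,1\}^k$. Let $\Phi(\omega,\sigma)$ be the indicator that adding a mark at $(x+|\sigma|,t)$ changes $1_F(\omega^\sigma)$. The map $\omega\mapsto\omega^\sigma$ preserves the modified law, so

$$\sum_jb_k(j)\,d'(x+j)\,\tilde\phi(x+j)=\tilde E\left[d'(x+|\sigma|)\,\Phi(\omega,\sigma)\right]. \tag{8}$$

Apply Lemma 3 with and without the added mark. It shows that $\Phi$ does not depend on $\sigma_j$ when $\omega\in G_j$. If $n'\ge n$ of these events occur, averaging over the corresponding $\sigma_j$ replaces $d'$ in Eq. (8) by $b_{n'}*d'$, which is nonnegative. The remaining configurations have probability at most $e^{-ck}$. Summing over $x$ proves Eq. (7). ∎

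We now apply this comparison to both kinds of chain. Choose $k\ge\ln^2(1/\epsilon)$ and $\delta$ with

$$2\epsilon^2k^{C_1}\le\delta\le\epsilon, \tag{9}$$

and take $L,T$ from Lemma 2. For boxes of this scale, $\mathcal E\to0$ as $\epsilon\to0$, and the sides of $Q$ are $o(L)$. Call block $i$ *regular* if, within distance $4L$ of it, $b_n*\mu$ and $b_n*\lambda$ differ from their means by at most $\delta/2$. Here the rates are measured in the time unit chosen next.

Suppose that $M\le-C\delta$ with $C$ large. The logarithm of a mean rate differs from the mean logarithm by $O(\epsilon^2)$. After changing the unit of time by a factor $1+O(\epsilon)$, we therefore have

$$E\mu_i=\mu_c-\delta,\qquad E\lambda_i\ge1+3\delta.$$

The gains from the homogeneous process with $\mu=\mu_c$, $\lambda=1+\delta$ have means at least $\delta$. So Eq. (6) holds near every regular block. By the Proposition and Lemma 2, every regular block is $\kappa$-active for small $\epsilon$.

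If instead $M\ge C\delta$, we arrange $E\mu_i=\mu_c+\delta$ and $E\lambda_i\le1-3\delta$. We then compare in the opposite direction with $\mu=\mu_c$, $\lambda=1-\delta$. For regular $i$, the following event has probability at least $2/3$:

> During a time $T$, neither $\Lambda_i$ nor $\Lambda_{i-2}$ is crossed rightward, and $\Lambda_{i-2}\cup\Lambda_{i-1}\cup\Lambda_i$ is not crossed vertically.

For any $i$ it has probability at least $e^{-CT}$. To see this, forbid rightward arrows from the left ends of $\Lambda_i$ and $\Lambda_{i-2}$ throughout. In the first unit of time, forbid all arrows in the three blocks and require all their sites to recover.

Extinction follows by a block version of Liggett's edge argument [12]. Start from an infected left half-line. Say that the edge is in state $i$ at a stopping time at which the infection is contained in $(-\infty,iL]$. Wait until site $(i+1)L$ is infected or a time $T$ has passed. Move to state $i-1$ if the infection is then contained in $(-\infty,(i-1)L]$, and to state $i+1$ otherwise.

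The event above forces a step down. The state is therefore dominated by a nearest-neighbour walk that steps down with probability $2/3$ at regular blocks and $e^{-CT}$ elsewhere. Suppose that irregular blocks are absent, or form a stationary ergodic sequence of density $q_*$ with

$$CTq_*<(1-q_*)\ln2. \tag{10}$$

The mean log-odds of a step up is then negative, so the walk tends to $-\infty$ [22]. Thus the right edge tends to $-\infty$. By the mirror argument, the left edge of an infected right half-line tends to $+\infty$. An infection started from one site lies between these edges, so it dies out.

For a periodic chain, take $k=\lceil\ln^2(1/\epsilon)\rceil$ and $\delta=2\epsilon^2k^{C_1}$. Convolution with $b_n$ multiplies each nonconstant Fourier mode by a factor of modulus at most $\cos^n(\pi/p)$. This is less than any fixed power of $\epsilon$ once $\epsilon$ is small, so every block is regular. Survival for $M\le-C\delta$ follows from (d), and extinction for $M\ge C\delta$ from the edge argument. This proves Theorem 1. ∎

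The Monte Carlo critical points in Table I of Ref. [6] are consistent with this order of error. For $\mu_A=0.25$ and $0.225$ they give $M/\epsilon^2\approx0.01$ on the $AB$ chain, and $M/\epsilon^2\approx0.007$ on the $AAB$ chain. This suggests that the power $2$ cannot be raised, although we do not prove it.

For a disordered chain, take $k=\lceil\epsilon^{-1/(2C_1)}\rceil$ and $\delta=\epsilon k^{-1/8}$. These satisfy Eq. (9), and $\delta$ is of order $\epsilon^{1+c}$. Since $\sum_jb_n(j)^2\le n^{-1/2}$, Hoeffding's inequality gives

$$q_*\le CL\exp(-ck^{1/4}).$$

This is smaller than any power of $\epsilon$. Hence Eq. (10) holds, and the extinction half of Theorem 2 follows.

For survival, the infection must pass the rare irregular blocks. We use a multiscale argument of the kind in Refs. [11,23]. Put $L_0=L$, $T_0=T$, $\kappa_0=\kappa$ and

$$L_{j+1}=L_j^2,\qquad T_{j+1}=e^{AL_j}T_j,\qquad\kappa_{j+1}=e^{-L_j}.$$

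A block of level $j$ is called active if it is $\kappa_j$-active at scale $(L_j,T_j)$. We claim that a block of level $j+1$ is active whenever it and its right neighbour together contain at most six inactive blocks of level $j$.

For a horizontal crossing, link the active level-$j$ blocks one after another. Each vertical crossing, and each link between adjacent active blocks, has probability at least $1/2$. At most eight further horizontal crossings are needed, over the inactive stretches and at the two ends. Each has width at most $8L_j$. Since $T_j\ge L_j$, each can be forced step by step with probability at least $e^{-CL_j}$.

By FKG, one attempt lasting a time $5L_jT_j$ succeeds with probability at least $e^{-C_2L_j}$, where $C_2$ does not depend on $\kappa$. With $A=C_2+1$, independent attempts during the time $T_{j+1}$ all fail with probability at most $\kappa_{j+1}$.

For the vertical crossing, the block contains a run of at least $L_j/8$ active blocks. By (d), the failure probability is at most $3e^{AL_j}\kappa^{cL_j/8}$. This is below $\kappa_{j+1}$ if $\kappa$ was chosen small enough, which proves the claim.

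Let $q_j$ be the probability that a level-$j$ block is inactive. Blocks whose indices differ by at least three are independent, and any seven blocks include three such blocks. Hence

$$q_{j+1}\le(2L_jq_j)^3.$$

Since $q_0\le q_*\le L_0^{-4}$, induction gives $q_j\le L_j^{-4}$. By the Borel–Cantelli lemma, almost surely all level-$j$ blocks in $[0,2L_{j+1}]$ are active for all large $j$.

For such $j$, start with a vertical crossing of $[L_j,2L_j]\times[0,3T_j]$ and link level-$j$ blocks rightward up to $2L_{j+1}$. This fails with probability at most $4L_j\kappa_j$, which is summable. It takes less time than $T_{j+1}$, so the resulting path meets the first vertical crossing of the next level before that level's first link leaves it. With positive probability there is therefore an infinite path. This proves Theorem 2. ∎

The error $\epsilon^{1+c}$ also holds for the binary Fibonacci chain. There the partial sums of the rates deviate from linear growth by $O(\epsilon)$. Summation by parts shows that the binomial averages deviate from their means by $O(\epsilon n^{-1/2})$, so all blocks are regular.

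In conclusion, the geometric-mean rule (1) is exact to first order for periodic and independently disordered chains, and it extends to variable infection rates. For periodic chains its error is at most of second order, up to a power of a logarithm. The results do not distinguish the geometric from the arithmetic mean, which differ at order $\epsilon^2$, and they do not determine the critical exponents. Removing the logarithm, and deciding whether the error is also of second order for random rates, remain open.
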